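\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\la}{\lambda}
\newcommand{\tla}{\tilde\lambda}
\newcommand{\Ah}{\widehat A_\infty}
\newcommand{\perfd}{\mathrm{perfd}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
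\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Asymptotic vanishing in mixed characteristic]
{Asymptotic vanishing conditions which force finite projective dimension in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete local domain of mixed characteristic with perfect residue field, and let $R^+$ be its absolute integral closure. We show that if $R$ is a complete intersection and $M$ is any finitely generated module with $\Tor_i^R(M,R^+)=0$ for one $i>0$, then $M$ has finite projective dimension. This is a mixed characteristic form of the theorem of Avramov and Miller on the rigidity of Frobenius. For $M$ of finite length, we show that a single perfectoid Betti number bounds an ordinary Betti number of $M$, and that the perfectoid Hilbert--Kunz multiplicity of $M$ is at least its length, with equality exactly when $M$ has finite projective dimension. Without the complete intersection hypothesis, we show that the vanishing of one perfectoid Betti number of the residue field forces $R$ to be regular.
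\end{abstract}
\maketitle

\section{Introduction}

In what follows, $(R,\m,k)$ is a complete Noetherian local domain of dimension $d\ge1$ whose residue field $k$ is perfect of characteristic $p>0$. The ring itself may have characteristic $0$ or $p$. We write $R^+$ for its absolute integral closure, $\ell(-)$ for length, $\beta_j(-)$ for Betti numbers, and $q$ for a power of $p$.

Fix a module-finite, generically \'etale extension $A\subseteq R$. Here $A=k[[x_1,\dots,x_d]]$ in characteristic $p$ (by the Cohen--Gabber theorem), and $A=W(k)[[x_2,\dots,x_d]]$ with $x_1=p$ in mixed characteristic. Put
\[
A_q=A[x_1^{1/q},\dots,x_d^{1/q}],\qquad A_\infty=\bigcup_qA_q,\qquad R_\infty=(R\otimes_A\Ah)_\perfd,
\]
where the hat denotes $p$-adic completion and $(-)_\perfd$ is the perfectoidization of \cite{BS}. With $\la$ denoting Faltings' normalized length, the \emph{perfectoid Betti numbers} of a module $M$ of finite length are
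\begin{equation}\label{def}
\ft_i(M)=\la\big(\Tor_i^R(M,R_\infty)\big).
\end{equation}
Our results hold for every choice of $A$. The number $\ft_0(R/J)$ is the perfectoid Hilbert--Kunz multiplicity of Cai, Lee, Ma, Schwede and Tucker \cite{CLMST}. In characteristic $p$, one has $\ft_i(M)=\lim_q\ell(\Tor_i^R(M,R^{1/q}))/q^d$; see Remark~\ref{charp}.

In characteristic $p$, Aberbach and Li \cite{AL} proved that $R$ is regular if $\ft_i(k)=0$, or if $\Tor_i^R(k,R^+)=0$, for a single $i>0$. They point out that $k$ cannot in general be replaced by another module. Over complete intersections it can. Avramov and Miller \cite{AM} showed that there $\Tor_i^R(M,R^{1/q})=0$ for one $i>0$ and one $q>1$ forces $\pd M<\infty$. The numerical counterparts are due to Dutta \cite{Du1}, Miller \cite{Mi}, and Dao and Smirnov \cite{DS}.

In mixed characteristic, Bhatt, Iyengar and Ma \cite{BIM} proved that $\Tor_i^R(k,R^+)=0$ forces regularity when $d\le3$. Bhatt's theorem \cite{Bh} removes the restriction on $d$, and Hayashi \cite{Ha} treats other perfectoid algebras. Criteria for finite projective dimension in terms of perfectoid algebras appear in \cite{BIM} and \cite{AI}. We know of no earlier criterion in mixed characteristic which applies to all modules over a complete intersection and uses only one $\Tor$ against $R^+$.

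Our main result, Theorem~\ref{main}, says exactly when such a $\Tor$ vanishes. It applies to every module that has finite projective dimension over a deformation of $R$, provided that $R$ satisfies $(S_2)$. For complete intersections it reads as follows.

\vspace{2.5mm}

\noindent{\bf Corollary~\ref{rigid}} Let $R$ be a complete intersection, $M$ a finitely generated module, and $i>0$. Then $\Tor_i^R(M,R^+)=0$ if and only if $\pd_RM<\infty$ and $\pd_{R[1/p]}M[1/p]\le i+1$. In that case $\Tor_j^R(M,R^+)=0$ for all $j\ge i$.

\vspace{2.5mm}

The proof is quantitative, and it gives two asymptotic statements.

\vspace{2.5mm}

\noindent{\bf Theorem~\ref{numerical}} Let $R$ be a complete intersection. There is $\kappa>0$ such that for all $M$ of finite length and all $i>0$,
\[
\ft_i(M)\ge\kappa\,\beta_{i+d}(M)\qquad\text{and}\qquad \ft_0(M)\ge\ell(M)+\kappa\,\beta_{d+1}(M).
\]
Each of the conditions $\ft_i(M)=0$ and $\ft_0(M)=\ell(M)$ is equivalent to $\pd M<\infty$.

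\vspace{2.5mm}

\noindent{\bf Theorem~\ref{regular}} For arbitrary $R$ there is $\kappa>0$ such that $\ft_i(k)\ge\kappa\,\beta_{i+d}(k)$ for all $i>0$. In particular, if $\ft_i(k)=0$ for one $i>0$, then $R$ is regular.

\vspace{2.5mm}

The proofs in characteristic $p$ work with the finite stages $R^{1/q}$, which are not available in mixed characteristic. In their place we write $R=Q/(f_1,\dots,f_c)$ and use the thickenings $Q_\infty/(f_1^{1/q},\dots,f_c^{1/q})$ of $R_\infty$. The filtration argument from Dutta's proof \cite{Du2} of the Avramov--Miller theorem applies to each thickening. The main point is that normalized lengths of homology over the thickenings increase to those over $R_\infty$, and that this holds at every prime containing $p$. The same thickenings are used in \cite[\S5]{PI}, at the maximal ideal and with $Q$ regular, to show that perfectoid Hilbert--Kunz multiplicity does not depend on $A$. Proposition~\ref{limit} is a variant of the limit formula found there. Primes not containing $p$ need a different argument, given in Section~\ref{zero}.

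\section{Asymptotic vanishing and normalized length}\label{background}

We treat both characteristics together. In characteristic $p$ we have $p^{1/q}=0$, completion at $p$ has no effect, and every prime contains $p$. Let $r$ be the rank of $R$ over $A$, and choose $0\ne g\in x_1A$ such that $R[1/g]$ is \'etale over $A[1/g]$. We use the following known facts.

\begin{prop}\label{facts}
Let $n\ge1$, and let $D$ be a perfectoid $\Ah$-algebra, for instance $\Ah$ or $\widehat{A^+}$.
\begin{enumerate}
\item $D$ is reduced and $p$-complete, and $z\mapsto z^q$ induces a bijection $D/p^{1/q}\to D/p$.
\item For a module-finite $A$-algebra $S$, the ring $S\otimes_AD$ has a universal map to a perfectoid ring $(S\otimes_AD)_\perfd$. Modulo $p^n$, its formation commutes with base change in $D$. The map is surjective if $S$ is a quotient of $A$.
\end{enumerate}
Let $I$ be the kernel of $\Ah\to(\Ah/g)_\perfd$.
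\begin{enumerate}\setcounter{enumi}{2}
\item For $\gamma\in I$, multiplication by $\gamma$ on $R_\infty/p^n$ factors through a finite free $A_\infty/p^n$-module.
\item The map $R_\infty\otimes_{A_\infty}A^+/p^n\to\prod_\sigma A^+/p^n$ induced by the $r$ embeddings $\sigma\colon R\to A^+$ over $A$ has kernel and cokernel killed by $I^2$.
\item $A^+/p^n$ is faithfully flat over each $A_q/p^n$, and hence over $A_\infty/p^n$.
\end{enumerate}
\end{prop}

For (1) see \cite[\S2.1]{CS}, and for (2) see \cite[Theorems 7.4 and 10.11, and \S8]{BS}. Part (3) is the almost purity theorem \cite[Theorem 10.9]{BS}, combined with \cite[Lemma 2.4.15]{GR}. Part (4) is the excision square of \cite[\S8.2]{BS} for the finite map $R\otimes_A\widehat{A^+}\to\prod_\sigma\widehat{A^+}$, which is an isomorphism after inverting $g$. Part (5) follows from the Cohen--Macaulayness of $A^+/p^n$, proved in \cite{HH} and \cite[Theorem 1.1]{Bh}.

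\begin{defn}
An $\Ah$-module is \emph{negligible} if it is killed by a power of $I$.
\end{defn}

Subquotients and extensions of negligible modules are negligible.

We need normalized length at primes other than $\m$. Fix a nonzero prime $\fp$ of $R$ containing $p$. Put $\fq=\fp\cap A$ and $h=\height\fq=\height\fp$. The $q$th power map identifies $A_q/p^{1/q}$ with $A/p$. Hence $S_q=(A_q)_\fq$ is a regular local ring of dimension $h$, and $\fq S_q$ is generated by the $q$th powers of a regular system of parameters of $S_q$.

For $N\ge1$ let $\Lambda=(A_\infty/\fq^NA_\infty)_\fq$. This ring is the union of the Artinian local rings $S_q/\fq^NS_q$ along flat maps, so it is local and coherent. A finitely presented $\Lambda$-module $Z$ is extended from a module $Z_q$ over some $S_q/\fq^NS_q$, and we put
\[
\la(Z)=q^{-h}\ell_{S_q}(Z_q).
\]
This does not depend on $q$. For finitely generated $Z$, take the infimum over the finitely presented modules mapping onto $Z$. For general $Z$, take the supremum over finitely generated submodules.

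As at the maximal ideal \cite[\S2.2]{CLMST}, $\la$ is additive on short exact sequences. Indeed, it is additive on finitely presented modules. Passing to limits over finitely generated submodules gives $\la(Z/Z')=\la(Z)-\la(Z')$ for submodules $Z'\subseteq Z$ of a finitely presented module, and the general case follows by taking suprema. If $Z$ is an $R_\infty$-module and $Z_\fp$ is killed by a power of $\fp$, we write $\la(Z)$ for $\la(Z_\fp)$. Definition \eqref{def} is the case $\fp=\m$.

\begin{lemma}\label{small}
Let $a\ge1$ and $\varepsilon>0$. There is $\gamma\in I$ with the following property: if $\delta_1,\dots,\delta_m\in\Lambda$ generate an ideal containing $\gamma^a$, then $\la(\Lambda/\delta_j\Lambda)<\varepsilon$ for some $j$. In particular, negligible $\Lambda$-modules have normalized length $0$.
\end{lemma}

\begin{proof}
Fix a large $q$. In characteristic $p$, put $g_0=g$ and $\gamma=g^{1/q}$. In mixed characteristic, write $g=p^bg_0$ with $g_0\notin pA$, and choose $z\in A_q$ with $z^q\equiv g_0$ modulo $p$. In the reduced ring $D=\Ah/I$ we have $p^{1/p}g_0=0$, so $(p^{1/pq}z)^q\in pD$. By Proposition~\ref{facts}(1), $I$ contains an element
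\[
\gamma=p^{1/pq}\big(z-p^{(p-1)/pq}w\big),\qquad w\in\Ah.
\]
Only the image of $\gamma$ in $\Lambda$ matters, so we may approximate $w$ by an element of $A_\infty$.

Let $o$ be the order of $g_0$ in the regular local ring $(A/p)_\fq$. Take $q'$ so large that $\gamma$, the $\delta_j$ and the relation among them are defined over $S=S_{q'}$, and let $\n$ be the maximal ideal of $S$. Reduction modulo $p^{1/q'}$ cannot lower the order of an element. Applying this to the second factor of $\gamma$ in mixed characteristic, we see in both cases that $\gamma^a$ has $\n$-adic order at most $\eta q'$, where $\eta=a(1+o)/q$.

We may assume $\eta<1$. Since $\fq^NS\subseteq\n^{q'}$, a lift to $S$ of some $\delta_j$ has order at most $\eta q'$. Since $\n^{hNq'}\subseteq\fq^NS$, we get
\[
\la(\Lambda/\delta_j\Lambda)\le (q')^{-h}\cdot\eta q'\cdot(hNq')^{h-1}=\eta(hN)^{h-1}.
\]
This is less than $\varepsilon$ when $q$ is large.
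\end{proof}

Put $E=(R_\infty/\fq^NR_\infty)_\fp$. The next lemma says that $E$ is close to a free $\Lambda$-module of a fixed rank.

\begin{lemma}\label{free}
There is an integer $\rho$ with $1\le\rho\le r$, independent of $N$ and equal to $r$ if $\fp=\m$, with the following property. For each $\gamma\in I$ there are $\delta_1,\dots,\delta_m\in\Lambda$, generating an ideal that contains $\gamma^{10r+6}$, such that each $\delta_j\cdot\mathrm{id}_E$ factors through $\Lambda^\rho$ and each $\delta_j\cdot\mathrm{id}_{\Lambda^\rho}$ factors through $E$.
\end{lemma}

\begin{proof}
Choose a prime $\fq^+$ of $A^+$ over $\fq$. The ring $\Lambda'=(A^+/\fq^NA^+)_{\fq^+}$ is faithfully flat over $\Lambda$. Let $\rho$ be the number of embeddings $\sigma$ with $\sigma^{-1}(\fq^+)=\fp$. It is positive because the primes of $A^+$ over $\fq$ are conjugate.

Since $(R/\fq^NR)_\fq$ is Artinian, $E$ is a direct factor of $(R_\infty/\fq^NR_\infty)_\fq$. So Proposition~\ref{facts}(3) gives maps $\alpha\colon E\to\Lambda^n$ and $\beta\colon\Lambda^n\to E$ with $\beta\alpha=\gamma$. Proposition~\ref{facts}(4) gives maps $\theta\colon E\otimes_\Lambda\Lambda'\to(\Lambda')^\rho$ and $\theta'$ in the other direction, with both composites equal to $\gamma^4$.

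Let $u=\gamma^4\alpha\beta$, a square matrix over $\Lambda$. Over $\Lambda'$ we have
\[
u=(\alpha\theta')(\theta\beta),\qquad(\theta\beta)\,u\,(\alpha\theta')=\gamma^{10}\cdot\mathrm{id}.
\]
By faithful flatness, the minors of $u$ of size $\rho+1$ vanish, and those of size $\rho$ generate an ideal of $\Lambda$ containing $\gamma^{10\rho}$.

Let $\mu$ be a minor of size $\rho$. Then $\mu\cdot\mathrm{id}_{\Lambda^\rho}$ factors through $u$, and hence through $E$. Since the larger minors vanish, Cramer's rule shows that $\mu u$ factors through $\Lambda^\rho$. Hence so does $\beta(\mu u)\alpha=\mu\gamma^6\cdot\mathrm{id}_E$. We take the elements $\mu\gamma^6$ as the $\delta_j$.
\end{proof}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $\la(E/\mathfrak bE)=\rho\,\la(\Lambda/\mathfrak b)$ for every ideal $\mathfrak b\subseteq\Lambda$.
\item $\Tor_j^{A_q}(X,R_\infty)$ is negligible for every finitely generated $A_q$-module $X$ and every $j>0$.
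\item Let $q\gg0$ and let $\mathbf u$ be a regular system of parameters of $S_q$. Then $(R_\infty)_\fp/(\mathbf u)$ is killed by $\fp$ and has normalized length $\rho q^{-h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the last two lemmas, there is $\delta$ with both factorization properties and with $\la(\Lambda/\delta\Lambda)<\varepsilon$. If $Z\subseteq E/\mathfrak bE$ has $n$ generators, then
\[
\la(Z)\le\la(\delta Z)+n\varepsilon\le\rho\,\la(\Lambda/\mathfrak b)+n\varepsilon.
\]
Likewise $\rho\,\la(\Lambda/\mathfrak b)\le\la(E/\mathfrak bE)+\rho\varepsilon$. Let $\varepsilon\to0$, and then take the supremum over $Z$.

(2) In characteristic $p$ this is immediate from Proposition~\ref{facts}(3). In mixed characteristic we may assume that $X$ is either $p$-torsion-free or killed by $p$.

In the first case, let $G$ be a finite free resolution of $X$. Then $G\otimes A_\infty/p^n$ has no higher homology, so $I$ kills the higher homology of $G\otimes R_\infty/p^n$ for every $n$. The Milnor exact sequence for $R_\infty=\varprojlim R_\infty/p^n$ shows that $I^2$ kills the higher homology of $G\otimes R_\infty$.

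In the second case, $I$ kills $\Tor_j^{A_q/p}(X,R_\infty/p)$ for $j>0$. Since $p\mid g$, the ideal $I$ lies in the radical of $p\Ah$, so it also kills the $p$-torsion of the reduced ring $R_\infty$. The change of rings spectral sequence finishes the proof.

(3) Let $\fq_q$ be the prime of $A_q$ over $\fq$. For $q\gg0$, every $z\in\sqrt{\fq R}$ has $z^q\in\fq R$. The bijection $R_\infty/p^{1/q}\to R_\infty/p$ carries the ideal generated by $\fq_q$ onto the ideal generated by $\fq$. Hence $z\in\fq_qR_\infty$. The length is given by (1).
\end{proof}

For the rest of this section, let $R=Q/(f_1,\dots,f_c)$, where $Q$ is a complete local ring of the same characteristic as $R$ and $f_1,\dots,f_c$ is a regular sequence. Then $Q$ is a domain. Lift $A\to R$ to $Q$, and extend the lift to a module-finite map
\[
\tilde A=A[[t_1,\dots,t_c]]\longrightarrow Q,\qquad t_j\longmapsto f_j.
\]
At the prime $(\mathbf t)$ this map is flat with separable fiber of degree $r$. So it is \'etale after inverting some $\tilde g\in x_1\tilde A\setminus(\mathbf t)$, and we take $g$ to be the image of $\tilde g$ in $A$.

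Everything above applies to $\tilde A\subseteq Q$ and to the preimage of $\fp$ in $Q$. We obtain $Q_\infty$, and we mark the other objects with a tilde: $\tilde I,\tilde\Lambda,\tilde E,\tla$. For $Q_\infty$-modules, negligible refers to $\tilde I$. Define
\[
B_q=Q_\infty/(t_1^{1/q},\dots,t_c^{1/q})Q_\infty .
\]
This is an algebra over $R$ and over $A_q=\tilde A_q/(\mathbf t^{1/q})$. By Lemma~\ref{basic}(2) for $Q$ and change of rings,
\begin{equation}\label{Bflat}
\Tor_j^{A_q}(X,B_q)\text{ is negligible for $j>0$ and $X$ finitely generated.}
\end{equation}
For $q'\ge q$, filter $\tilde A_{q'}/(\mathbf t^{1/q})$ by monomial ideals and tensor with $Q_\infty$. By Lemma~\ref{basic}(2) again, up to negligible modules,
\begin{equation}\label{filtration}
B_q\text{ has a filtration with $(q'/q)^c$ factors, each equal to }B_{q'}.
\end{equation}
The top factor is given by the natural surjection $B_q\to B_{q'}$.

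\begin{prop}\label{limit}
For every $R_\fp$-module $L$ of finite length,
\[
\lim_{q\to\infty}q^c\,\tla(L\otimes_RB_q)=\la(L\otimes_RR_\infty).
\]
\end{prop}

\begin{proof}
Choose $N$ with $\fq^NL=0$. Put $\mathfrak b_q=(\mathbf t^{1/q})\tilde\Lambda$ and $\mathfrak b_\infty=\bigcup_q\mathfrak b_q$. Then $\tilde\Lambda/\mathfrak b_\infty=\Lambda$. By Proposition~\ref{facts}(2), $\tilde E/\mathfrak b_\infty\tilde E=E$, and $\tilde I$ and $I$ have the same image in $\Lambda$.

Let $\mu_q=q^c\tla$ on $\tilde\Lambda/\mathfrak b_q$-modules, and let $\mu_\infty=\la$ on $\Lambda$-modules. For a map $\varphi$ of $\tilde\Lambda$-modules and $q\le\infty$, let $\rk_q\varphi$ be the value of $\mu_q$ on the image of $\varphi\otimes\tilde\Lambda/\mathfrak b_q$. A matrix $\psi$ over $\tilde\Lambda$ is defined over $\tilde S_q$ for all large $q$, and $\tilde S_q/(\mathbf t^{1/q})=S_q$. So the definition of normalized length gives
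\begin{equation}\label{constant}
\rk_q\psi=\rk_\infty\psi\qquad\text{for }q\gg0.
\end{equation}

We claim that $\rk_q\varphi\to\rk_\infty\varphi$ for every $\tilde\Lambda$-linear map $\varphi\colon\tilde E^{n}\to\tilde E^{m}$. Given $\varepsilon>0$, choose $\gamma\in I$ as in Lemma~\ref{small} with $a=10r+6$. Apply Lemma~\ref{free} to an element of $\tilde I$ with the same image in $\Lambda$. We get $\delta\in\tilde\Lambda$ with $\la(\Lambda/\delta\Lambda)<\varepsilon$, and maps $\alpha\colon\tilde E\to\tilde\Lambda^{\tilde\rho}$ and $\beta\colon\tilde\Lambda^{\tilde\rho}\to\tilde E$ with $\beta\alpha=\delta$.

Apply $\alpha$ and $\beta$ componentwise, and put $\psi=\alpha\varphi\beta$. This is a matrix over $\tilde\Lambda$, and $\beta\psi\alpha=\delta^2\varphi$. So for all $q\le\infty$,
\[
0\le\rk_q\varphi-\rk_q\psi\le n\,\mu_q\big(\tilde E/(\delta^2,\mathfrak b_q)\tilde E\big)\le2nr\,\mu_q\big(\tilde\Lambda/(\delta,\mathfrak b_q)\big).
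\]
The last step is Lemma~\ref{basic}(1), for $Q$ if $q<\infty$ and for $R$ if $q=\infty$. By \eqref{constant}, the right side is less than $2nr\varepsilon$ for $q=\infty$ and for all large $q$. Together with \eqref{constant} for $\psi$, this proves the claim.

Now apply the claim to a presentation matrix of $L$, lifted to $Q$, and to an identity matrix.
\end{proof}

The complexes we need do not have terms of finite length. The next lemma expresses their homology through modules that do.

\begin{lemma}\label{persistent}
Let $T$ be a complex of finite free $R_\fp$-modules. Let $\mathbf y=y_1,\dots,y_h$ be a system of parameters of $A_\fq$ such that each $y_l$ is null-homotopic on $T$, and let $\mathbf y^2=y_1^2,\dots,y_h^2$. For an $R$-module $Z$, put
\[
P_j(Z)=\im\big(H_j(T/\mathbf y^2T\otimes_RZ)\to H_j(T/\mathbf yT\otimes_RZ)\big).
\]
\begin{enumerate}
\item If the higher Koszul homology of $\mathbf y$ and of $\mathbf y^2$ on $Z_\fp$ is zero (respectively, negligible), then so are the kernel and cokernel of the natural map $H_j(T\otimes_RZ)\to P_j(Z)$.
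\item The numbers $q^c\,\tla(H_j(T\otimes_RB_q))$ are finite and converge to $\la(H_j(T\otimes_RR_\infty))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $K$ for Koszul complexes. The composite
\[
T\otimes K(y_1^2)\to T\otimes K(y_1)\to T[1]
\]
is $y_1$ times the projection, so it is null-homotopic. Hence the first map factors up to homotopy through $T\to T\otimes K(y_1)$. Treating the parameters one at a time, we find that $T\otimes K(\mathbf y^2)\to T\otimes K(\mathbf y)$ factors up to homotopy through $T\to T\otimes K(\mathbf y)$.

The latter map is split injective up to homotopy, and it factors in turn through $T\otimes K(\mathbf y^2)$. So $H_j(T\otimes Z)$ maps isomorphically onto the image of
\[
H_j(T\otimes K(\mathbf y^2)\otimes Z)\to H_j(T\otimes K(\mathbf y)\otimes Z).
\]
The hypothesis lets us replace the Koszul complexes on $Z_\fp$ by their zeroth homology.

(2) Let $\pi\colon U\to V$ be the map $T/\mathbf y^2T\to T/\mathbf yT$. The length of $P_j(Z)$ is the length of the image of
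\[
\begin{pmatrix}\partial^U_j&0\\ \pi_j&\partial^V_{j+1}\end{pmatrix}\otimes Z,
\]
minus the lengths of the images of $\partial_j^U\otimes Z$ and $\partial_{j+1}^V\otimes Z$. The length of an image is that of the target minus that of the cokernel. So the length of $P_j(Z)$ is a fixed integer combination of lengths of modules $L\otimes Z$, with $L$ of finite length and independent of $Z$. Part (1) applies to $R_\infty$ by Lemma~\ref{basic}(2), and to $B_q$ by \eqref{Bflat}. Now use Proposition~\ref{limit}.
\end{proof}

Recall that a complex $T$ of finite free modules is \emph{totally acyclic} if it and its dual are exact. The cokernels of its differentials are called \emph{totally reflexive}.

\begin{prop}\label{core}
There is a power $q_0$ of $p$, depending only on $\tilde A\subseteq Q$ and $\fp$, with the following property. Let $T$ be a minimal totally acyclic complex over $R_\fp$. Assume that its cokernels are locally free on the punctured spectrum and have finite projective dimension over the corresponding localization of $Q$. Then for every $j$,
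\[
q_0^{-(c+1)h}\rank T_{j+h}\ \le\ q_0^c\,\tla\big(H_j(T\otimes_RB_{q_0})\big)\ \le\ \la\big(H_j(T\otimes_RR_\infty)\big).
\]
\end{prop}

\begin{proof}
The homotopy classes of endomorphisms of $T$ form the stable endomorphism ring of any one cokernel, and this has finite length. So Lemma~\ref{persistent} applies. Put $a_j(q)=q^c\,\tla(H_j(T\otimes B_q))$. By \eqref{filtration}, $a_j(q)\le a_j(q')$ for $q\le q'$. Lemma~\ref{persistent}(2) then gives the second inequality, for any $q_0$.

Next we show that $T\otimes B_1$ has negligible homology. Each homology module has the form $\Tor_n^R(X,B_1)$, where $X$ is a cokernel of $T$ and $n>\dim Q$. We have $\Tor_n^Q(X,Q_\infty)=0$. Also $\Tor_b^Q(R,Q_\infty)=H_b(\mathbf t;Q_\infty)$ is negligible for $b>0$, by Lemma~\ref{basic}(2). The assertion follows from the change of rings spectral sequence for $Q\to R$.

By \eqref{filtration}, the kernel of $B_1\to B_q$ is filtered by $q^c-1$ copies of $B_q$, up to negligible modules. So the long exact homology sequence gives
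\begin{equation}\label{step}
a_{j+1}(q)\le(q^c-1)\,a_j(q).
\end{equation}

Let $q=q_0$ be as in Lemma~\ref{basic}(3) for $Q$, and let $\mathbf u$ be a regular system of parameters of $S_q$. Then $(\mathbf t^{1/q},\mathbf u)$ is one for $\tilde S_q$. Hence $Z=(B_q)_\fp/(\mathbf u)$ is killed by $\fp$, and $\tla(Z)\ge q^{-h-c}$. Since $T$ is minimal, $T\otimes Z$ has zero differential. By \eqref{Bflat}, its homology agrees with that of $T\otimes K(\mathbf u;(B_q)_\fp)$ up to negligible modules. Filtering the Koszul complex by degree and using \eqref{step}, we get
\[
q^{-h}\rank T_{j+h}\le\sum_{l=0}^h\binom hl a_{j+l}(q)\le q^{ch}a_j(q).\qedhere
\]
\end{proof}

\section{Vanishing at primes of characteristic zero}\label{zero}

In this section $R$ has mixed characteristic. The goal is Proposition~\ref{generic}, which is trivial for $d=1$, so we assume $d\ge2$. By a \emph{cover} we mean a normal domain that is a module-finite extension of $R[1/p]$. A cover $S$ is a direct summand of $R^+[1/p]$, by the normalized trace. It has a derivation $\partial$ with $\partial x_2\ne0$, namely a suitable multiple of $\partial/\partial x_2$. We write $v_\fr$ for the valuation at a height one prime $\fr$.

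\begin{lemma}\label{bertini}
Let $S$ be a cover, and let $0\ne F\in S[U_1,\dots,U_m]$ be squarefree over the fraction field. Let $c_\fr$ be the least value of $v_\fr$ on the coefficients of $F$. Then there is $u\in S^m$ with $v_\fr(F(u))\le c_\fr+1$ for every height one prime $\fr$.
\end{lemma}

\begin{proof}
Substitute $U_j=V_j+x_2W_j$ to get $F_1\in S[V,W]$. Let $F_2=\partial F_1$, where $\partial$ acts on coefficients. In the coordinates $U,W$,
\[
F_2=(\partial F)(U)+\partial(x_2)\sum_jW_j\frac{\partial F}{\partial U_j}.
\]
Over the fraction field, a common factor of $F_1$ and $F_2$ divides $F$ and all its partial derivatives, so it is constant. Let $\Sigma$ be the finite set of $\fr$ with $c_\fr>0$. Then every prime of height at most one containing $(F_1,F_2)$ is extended from $\Sigma$.

This property survives when one variable $Y$ is specialized to $e\in\mathbb Q$, provided that $Y-e$ lies in no minimal prime of $(F_1,F_2)$. Indeed, a prime of height at most two containing $(F_1,F_2,Y-e)$ properly contains such a minimal prime, so it equals $(\fr,Y-e)$ with $\fr\in\Sigma$. The proviso excludes only finitely many $e$. Excluding finitely many more, we keep the least valuation of the coefficients of $F_1$ unchanged at each $\fr\in\Sigma$.

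Specialize all the variables in this way. We get $u$ with $v_\fr(F(u))=c_\fr$ for $\fr\in\Sigma$, such that no other $\fr$ contains both $F(u)$ and $\partial(F(u))$. At those other primes $v_\fr(F(u))\le1$.
\end{proof}

The next lemma uses the classical constructions of spectral covers (see \cite{BNR}) and double covers.

\begin{lemma}\label{summand}
Every finitely generated reflexive module $L$ over a cover $S$ is a direct summand of a finite direct sum of covers.
\end{lemma}

\begin{proof}
Let $L\ne0$, and let $\varphi_1,\dots,\varphi_m$ generate $\End_S(L)$. Let $F$ be the discriminant of the characteristic polynomial of $\sum U_j\varphi_j$. The discriminant of a generic matrix is squarefree, and $L$ is free at height one primes. So Lemma~\ref{bertini} applies with all $c_\fr=0$.

We obtain $\varphi\in\End_S(L)$ whose characteristic polynomial $\chi$ has discriminant of valuation at most one at every $\fr$. The ring $S[z]/(\chi)$ is free over $S$ and regular in codimension one, so it is a finite product of covers. Let $z$ act on $L$ by $\varphi$. Then $L$ is a direct sum of rank one reflexive modules over these covers.

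We may therefore assume that $L$ is a divisorial ideal of $S$. Apply Lemma~\ref{bertini} to a linear form whose coefficients generate an ideal isomorphic to $S:L^2$. This gives $a\in S:L^2$ with $v_\fr(a)+2v_\fr(L)\in\{0,1\}$ for all $\fr$. Make $S\oplus L$ a ring, with the product of $l,l'\in L$ equal to $all'\in S$. This ring is reflexive over $S$ and regular in codimension one. So it is a finite product of covers.
\end{proof}

\begin{prop}\label{generic}
Suppose that $R$ satisfies $(S_2)$. If $M$ is finitely generated and $\Tor_i^R(M,R^+)=0$ for some $i>0$, then $\pd M_\fp\le i+1$ for every prime $\fp$ not containing $p$.
\end{prop}

\begin{proof}
Let $S$ be the normalization of $R[1/p]$. By Lemma~\ref{summand}, $\Tor_i^R(M,L)=0$ for every finitely generated reflexive $S$-module $L$. Take a resolution $G$ of $M$ by finite free modules, with syzygies $C\subseteq G_{i-1}$ and $K\subseteq G_i$, so that $C=G_i/K$. Then $C\otimes_RL$ embeds in $G_{i-1}\otimes_RL$, and so it is torsion-free.

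Put $C'=C\otimes_RS$. For a maximal ideal $\n$ of $S$, take an exact sequence $0\to L\to S^b\to\n\to0$. Then $L$ is reflexive, and $\Tor_1^S(C',\n)$ is a torsion submodule of $C\otimes_RL$, hence zero. Thus $\pd_SC'\le1$, and the submodule $KS\subseteq G_i\otimes S$ is projective.

Suppose that $K_\fp$ is not free for some $\fp$ not containing $p$, and take $\fp$ minimal with this property. Localize at $\fp$. We may then assume that $G$ is minimal.

If $\height\fp=1$, then $S$ is Dedekind and $C'$ is torsion-free, so $KS$ is a direct summand of $G_i\otimes S$. By minimality $KS=0$, a contradiction.

Now let $\height\fp\ge2$. The ring $S$ is semilocal and contains $\mathbb Q$, so general $\mathbb Q$-linear combinations of generators of $K$ give a basis of $KS$. Let $K'\subseteq K$ be the free module they span. At a smaller prime $K$ is free, and the determinant of $K'\to K$ is a unit because it becomes one in the normalization. So $K/K'$ has finite length. Since $K$ is torsion-free and $\depth K'\ge2$, we get $K=K'$, again a contradiction.
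\end{proof}

\section{The main theorem}\label{maintheorem}

\begin{thm}\label{main}
Suppose that $R$ satisfies $(S_2)$ and that $R=Q/(f_1,\dots,f_c)$, where $Q$ is a complete local ring of the same characteristic as $R$ and $f_1,\dots,f_c$ is a regular sequence. Let $M$ be a finitely generated $R$-module with $\pd_QM<\infty$, and let $i>0$. The following are equivalent.
\begin{enumerate}
\item $\Tor_i^R(M,R^+)=0$.
\item $\Tor_j^R(M,R^+)=0$ for all $j\ge i$.
\item $\pd_RM<\infty$, and $\pd M_\fp\le i+1$ for every prime $\fp$ not containing $p$.
\end{enumerate}
\end{thm}

\begin{proof}
We use Auslander's inequality. Let $Y$ be a finitely generated module of finite projective dimension, and let $Z$ be any module. If $j$ is the largest index with $\Tor_j^R(Y,Z)\ne0$, and $\fp$ is an associated prime of this module, then
\begin{equation}\label{auslander}
j\le\pd Y_\fp-\depth Z_\fp .
\end{equation}
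Indeed, $\mathrm R\Gamma_\fp(Y_\fp\otimes^{\mathrm L}Z_\fp)=Y_\fp\otimes^{\mathrm L}\mathrm R\Gamma_\fp(Z_\fp)$ has nonzero homology in degree $j$.

If $p\in\fp$, then $\depth R^+_\fp=\height\fp$ by Proposition~\ref{facts}(5). For any $\fp$ we have $\depth R^+_\fp\ge\min\{2,\height\fp\}$, since $R^+$ is a directed union of module-finite normal domains. So \eqref{auslander} shows that (3) implies (2). Clearly (2) implies (1).

Assume (1). The second assertion of (3) is Proposition~\ref{generic}. Suppose that $\pd_RM=\infty$. Since $\pd_QM<\infty$, the module $M$ has finite G-dimension \cite[Theorem 1.4]{AGP}. Hence there is an exact sequence of finitely generated modules
\begin{equation}\label{hull}
0\to M\to Y\to X\to0
\end{equation}
with $\pd_RY<\infty$ and $X$ totally reflexive \cite[Lemma 2.17]{CFH}. Then $\pd_QX<\infty$, and $X_\fp$ is free exactly when $\pd M_\fp<\infty$.

Let $\fp$ be minimal among the primes at which $X$ is not free. Then $\fp\ne0$, and $p\in\fp$ by Proposition~\ref{generic}. Let $T$ be the minimal complete resolution of $X_\fp$. It satisfies the hypotheses of Proposition~\ref{core}, and $T_j\ne0$ for all $j>0$. Therefore
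\begin{equation}\label{positive}
\la\big(H_{i+1}(T\otimes_RR_\infty)\big)>0.
\end{equation}

We claim that $H_{i+1}(T\otimes_RR^+)=0$. This module is $\Tor_{i+1}^R(X,R^+)_\fp$, which by (1) is a quotient of $\Tor_{i+1}^R(Y,R^+)_\fp$. In characteristic $p$ the latter vanishes by \eqref{auslander}. In mixed characteristic, \eqref{auslander} gives $\Tor_j^R(Y,R^+/p)=0$ for $j\ge2$, so $\Tor_{i+1}^R(Y,R^+)$ is $p$-divisible. Then $H_{i+1}(T\otimes R^+)$ is both $p$-divisible and killed by a power of $\fp$. This proves the claim.

Choose $\mathbf y$ as in Lemma~\ref{persistent}, with $y_1$ a power of $p$ in mixed characteristic. Both $\mathbf y$ and $\mathbf y^2$ are regular sequences on $R^+_\fp$, so $P_{i+1}(R^+)=0$. The module $P_{i+1}(Z)$ depends only on $Z/p^nZ$, for a fixed large $n$. By Proposition~\ref{facts}(4) and (5), the map
\[
P_{i+1}(R_\infty)\otimes_{A_\infty}A^+=P_{i+1}(R_\infty\otimes_{A_\infty}A^+)\longrightarrow\prod_\sigma P_{i+1}(A^+_\sigma)
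\]
has negligible kernel. Here $A^+_\sigma$ is $A^+$ viewed as an $R$-algebra through $\sigma$. Each $A^+_\sigma$ is an absolute integral closure of $R$, so the target is zero.

By faithful flatness, $P_{i+1}(R_\infty)$ is negligible. By Lemma~\ref{persistent}(1), so is $H_{i+1}(T\otimes R_\infty)$. By Lemma~\ref{small}, this contradicts \eqref{positive}.
\end{proof}

\begin{cor}\label{rigid}
Let $R$ be a complete intersection, $M$ a finitely generated module, and $i>0$. Then $\Tor_i^R(M,R^+)=0$ if and only if $\pd_RM<\infty$ and $\pd_{R[1/p]}M[1/p]\le i+1$. In that case $\Tor_j^R(M,R^+)=0$ for all $j\ge i$.
\end{cor}

\begin{proof}
Take $Q$ to be a power series ring over $k$ or $W(k)$ in Theorem~\ref{main}.
\end{proof}

\begin{rmk}
Corollary~\ref{rigid} fails for Gorenstein rings. Grade $S=\mathbb Z_p[[\pi,x,y]]/(\pi^3-p)$ by $\mathbb Z/3$, with $\pi,x,y$ of degree one. Then $R=S_0$ is Gorenstein of dimension three, and $S_1$ is a nonfree maximal Cohen--Macaulay module. On the punctured spectrum $U$ it is a line bundle that becomes trivial over $S$. Write $S_1$ as the third syzygy of a maximal Cohen--Macaulay module $M$. Then $\Tor_1^R(M,R^+)$ embeds in $H^1(U,S_1\otimes R^+)=H^2_\m(R^+)=0$, but $\pd M=\infty$. For such examples in characteristic $p$, see \cite{DLM}.
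\end{rmk}

\begin{rmk}
For our rings, Corollary~\ref{rigid} contains Gabber's conjecture, proved in general in \cite{CS}: if $R$ is a complete intersection with $d\ge3$, then its punctured spectrum $U$ has torsion-free Picard group. The deduction is modeled on \cite{DLM}.

Let $\mathcal L$ be a torsion line bundle on $U$. It becomes trivial over $R^+$. Write $\Gamma(U,\mathcal L)$ as a second syzygy of a module $M$ that is locally free on $U$. Then
\[
H^0_\m(M\otimes R^+)\cong H^1(U,\mathcal L\otimes R^+)=0.
\]
In \eqref{hull}, $X$ and $Y$ are locally free on $U$, and $\Tor_1^R(Y,R^+)=0$ by \eqref{auslander}. So $\Tor_1^R(X,R^+)$ embeds in $H^0_\m(M\otimes R^+)=0$, and $X$ is free. Thus $\Gamma(U,\mathcal L)$ has a finite free resolution. Taking determinants shows that $\mathcal L$ is trivial.
\end{rmk}

We now turn to the numbers \eqref{def}, so from here on $\fp=\m$ and $h=d$.

\begin{thm}\label{numerical}
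Let $R$ be a complete intersection. There is $\kappa>0$ such that for all $M$ of finite length and all $i>0$,
\[
\ft_i(M)\ge\kappa\,\beta_{i+d}(M)\qquad\text{and}\qquad \ft_0(M)\ge\ell(M)+\kappa\,\beta_{d+1}(M).
\]
Each of the conditions $\ft_i(M)=0$ and $\ft_0(M)=\ell(M)$ is equivalent to $\pd M<\infty$.
\end{thm}

\begin{proof}
Take $Q$ regular, and let $Z$ be $R_\infty$ or some $B_q$. We first show that
\begin{equation}\label{acyclic}
\Tor_j^R(Y,Z)\text{ is negligible for $j>0$}
\end{equation}
whenever $Y$ is finitely generated with $\pd_RY<\infty$. Since $R$ is Gorenstein and free over $A$, the module $Y$ embeds in $\Hom_A(R,Y)\cong R\otimes_AY$, and the cokernel again has finite projective dimension. The modules $\Tor_j^R(R\otimes_AY,Z)=\Tor_j^A(Y,Z)$ are negligible by Lemma~\ref{basic}(2) and \eqref{Bflat}. So \eqref{acyclic} follows by descending induction on $j$, starting from $j>d$.

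The same argument over $Q$ shows that $\Tor_j^Q(L,Q_\infty)$ is negligible for all finitely generated $L$ and all $j>0$. So $L\mapsto\tla(L\otimes_QQ_\infty)$ is additive on modules of finite length. On $Q/\m_{\tilde A}Q$, which has length $r$, it takes the value $r$ by Lemma~\ref{basic}(1). Hence
\begin{equation}\label{start}
\tla(M\otimes_RB_1)=\ell(M).
\end{equation}
Also $\Tor_1^R(M,B_1)$ is negligible, being a quotient of $\Tor_1^Q(M,Q_\infty)$.

Suppose $\pd M<\infty$. Then $\ft_i(M)=0$ by \eqref{acyclic}. By \eqref{acyclic}, \eqref{filtration} and \eqref{start}, we have $q^c\tla(M\otimes B_q)=\ell(M)$ for all $q$. So $\ft_0(M)=\ell(M)$ by Proposition~\ref{limit}.

For general $M$, take a sequence \eqref{hull} and the minimal complete resolution $T$ of $X$. By \eqref{acyclic}, $\Tor_i^R(M,Z)$ agrees with $H_{i+1}(T\otimes Z)$ up to negligible modules. Since $\pd Y\le d$, we have $\beta_{i+d}(M)=\rank T_{i+1+d}$. Put $q=q_0$ and $\kappa=q^{-(c+1)d-c}$. Proposition~\ref{core} gives the first inequality, and it also gives
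\[
\kappa\,\beta_{d+1}(M)\le\tla\big(\Tor_1^R(M,B_q)\big).
\]
Let $J=\ker(B_1\to B_q)$. The long exact sequence for $\Tor$, with \eqref{start} and \eqref{filtration}, yields
\begin{align*}
\tla\big(\Tor_1^R(M,B_q)\big)&=\tla(M\otimes J)+\tla(M\otimes B_q)-\ell(M)\\
&\le q^c\,\tla(M\otimes B_q)-\ell(M).
\end{align*}
By \eqref{filtration} the numbers $q^c\,\tla(M\otimes B_q)$ are nondecreasing in $q$, and by Proposition~\ref{limit} their limit is $\ft_0(M)$. This proves the second inequality. The two inequalities give the remaining implications.
\end{proof}

For the residue field, no hypothesis on $R$ is needed. The use of Koszul homology in the next proof is close to the use of weak proregularity in \cite{BIM} and \cite{Ha}.

\begin{thm}\label{regular}
For arbitrary $R$ there is $\kappa>0$ such that $\ft_i(k)\ge\kappa\,\beta_{i+d}(k)$ for all $i>0$. In particular, if $\ft_i(k)=0$ for one $i>0$, then $R$ is regular.
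\end{thm}

\begin{proof}
Since $R$ is Noetherian, the inverse systems $\{H_j(\mathbf x^n;R)\}_n$ are pro-zero for $j>0$. A composite of $d$ maps between complexes with homology in degrees $1,\dots,d$ is zero in the derived category if each map is zero on homology. So for some $n$, the map $K(\mathbf x^n;R)\to K(\mathbf x;R)$ factors through $R/(\mathbf x^n)$ in the derived category. Consequently $R/(\mathbf x^n)\to k$ factors through $K(\mathbf x;R)$.

For $j\ge0$, consider the exact sequence
\[
\Tor_{j+1}^R(R/(\mathbf x^n),R_\infty)\to\Tor_{j+1}^R(k,R_\infty)\to\Tor_j^R(\m/(\mathbf x^n),R_\infty).
\]
The first map factors through $H_{j+1}(\mathbf x;R_\infty)$, which is negligible by Lemma~\ref{basic}(2). With $b=\ell(R/(\mathbf x^n))$, we get $\ft_{j+1}(k)\le(b-1)\ft_j(k)$. Since $\ft_0(k)\le r$, all these numbers are finite.

Let $G$ be the minimal resolution of $k$, and choose $q$ as in Lemma~\ref{basic}(3). Then $G\otimes R_\infty/(\mathbf x^{1/q})$ has zero differential. Comparing with the Koszul complex on $\mathbf x^{1/q}$, as at the end of the proof of Proposition~\ref{core}, we obtain
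\[
rq^{-d}\beta_{i+d}(k)\le\sum_{l=0}^d\binom dl\ft_{i+l}(k)\le b^d\,\ft_i(k).\qedhere
\]
\end{proof}

\begin{rmk}\label{charp}
In characteristic $p$, take $g$ to be a multiple of a discriminant of $R$ over $A$. Then $R^{1/q}\otimes_{A_q}A_\infty\to R_\infty$ is injective, with cokernel killed by $g^{1/q}$. So for $M$ of finite length, $g^{1/q}$ kills the kernel and cokernel of
\[
\Tor_i^R(M,R^{1/q})\otimes_{A_q}A_\infty\to\Tor_i^R(M,R_\infty).
\]
The kernel has normalized length $O(1/q)$, by Seibert's estimate \cite{Se} for $R/gR$. The normalized length of the cokernel tends to $0$ because $\ft_i(M)$ is finite. Thus $\ft_i(M)=\lim_q\ell(\Tor_i^R(M,R^{1/q}))/q^d$, and $\ft_i(k)$ is the invariant studied in \cite{AL}.
\end{rmk}

\begin{rmk}
Completeness of $R$ and perfectness of $k$ are used to construct the tower $\{A_q\}$. We have not removed these hypotheses from Theorem~\ref{main}.
\end{rmk}

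\end{document}
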